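\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{corIntr}[thmIntr]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{setup}[lem]{Set-up}
\numberwithin{equation}{section}

\newcommand{\covgen}{\operatorname{cov.gen}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}

\title{Curves on the product of two abelian varieties}
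\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study curves on the product of two abelian varieties $A_1,A_2$ which vary independently in Hodge generic families of dimensions $d_i>\dim A_i$. We prove that a non-trivial curve on a very general such product has genus at least $d_1+d_2$, with equality only for fiber products of hyperelliptic curves. In particular, the minimal genus on the product of two very general hyperelliptic Jacobians of dimensions $a_1,a_2\ge2$ is $2a_1+2a_2-2$. For two abelian surfaces the value $6$ is due to Moretti and Passeri.
\end{abstract}

\maketitle

\section{Introduction}

The least genus of a curve on a complex abelian variety is known exactly in few cases. Pirola \cite{Pir95} proved that it is at least $\frac{a(a-1)}2+1$ on a very general abelian variety of dimension $a>3$, and Marcucci \cite{Mar} found a gap in the possible genera on a very general Jacobian. On a product $A_1\times A_2$ one considers \emph{non-trivial} curves, that is, irreducible curves on which both projections are non-constant. Moretti and Passeri \cite{MP} recently showed that, for two very general abelian surfaces, the minimal geometric genus of such a curve is $6$. In this note we explain this number as $3+3$, the number of moduli of the pair. We prove the corresponding inequality in every dimension and classify the curves which attain it.

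The question arises from the measures of association of Lazarsfeld and Martin \cite{LM}. For two varieties $X,Y$ of the same dimension, $\covgen(X,Y)$ is the least genus of a family of curves covering a correspondence between them. If $A_1$ and $A_2$ are simple abelian varieties of dimension $a$, then $\covgen(A_1,A_2)$ is the minimal genus of a non-trivial curve on $A_1\times A_2$. The argument given in \cite{MP} for $a=2$ applies: the sum of $a$ copies of a non-trivial curve is a correspondence, and a general curve in a covering family of a correspondence is non-trivial.

Let $\cA_a$ be the moduli space of principally polarized abelian varieties of dimension $a$. An irreducible subvariety $\cS\subset\cA_a$ is \emph{Hodge generic} if its very general member has Mumford--Tate group $\mathrm{GSp}_{2a}$. Examples are $\cA_a$ itself, the locus of Jacobians, and the locus of hyperelliptic Jacobians \cite{AC79}. Our main result is the following.

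\begin{thmIntr}\label{main}
For $i=1,2$, let $\cS_i\subset\cA_{a_i}$ be Hodge generic of dimension $d_i>a_i$, and let $(A_1,A_2)$ be a very general point of $\cS_1\times\cS_2$.
\begin{enumerate}
\item If a family of non-trivial curves of geometric genus $g$ on $A_1\times A_2$ depends on $e\ge0$ parameters modulo translation, then
\[
g\ge d_1+d_2+e.
\]
\item There is a non-trivial curve of genus $d_1+d_2$ if and only if, for both $i$, we have $d_i=2a_i-1$ and $A_i$ is isogenous to a hyperelliptic Jacobian. The curves of this genus are then exactly the images of the fiber products $C_1\times_{\PP^1}C_2$, where $C_i$ is a hyperelliptic curve of genus $a_i$ with a non-constant map to $A_i$, and the two double covers of $\PP^1$ have three branch points in common.
\end{enumerate}
\end{thmIntr}

For $\cS_1=\cS_2=\cA_2$, this recovers the theorem of Moretti and Passeri. It also shows that their construction gives all the curves of genus $6$, and that curves of genus $g$ move with at most $g-6$ parameters modulo translation. In higher dimension we obtain new exact values.

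\begin{corIntr}\label{values}
The minimal genus of a non-trivial curve is
\begin{enumerate}
\item $2a_1+2a_2-2$ on $\Jac(Y_1)\times\Jac(Y_2)$, for a very general pair of hyperelliptic curves $Y_1,Y_2$ of genera $a_1,a_2\ge2$;
\item $10$ on the product of a very general abelian surface and a very general abelian threefold.
\end{enumerate}
In case \textup{(1)} we have $\covgen(Y_1,Y_2)=2a_1+2a_2-2$, and $\covgen(\Jac(Y_1),\Jac(Y_2))=4a-2$ when $a_1=a_2=a$.
\end{corIntr}

For abelian surfaces, we also remove the generality assumption on one factor.

\begin{thmIntr}\label{any}
Let $X$ be any abelian surface, and let $A$ be an abelian surface which is very general with respect to $X$. The minimal genus of an irreducible curve generating $X\times A$ is $6$.
\end{thmIntr}

The upper bounds come from fiber products over $\PP^1$, as in \cite{LM,MP}. For the lower bound, Moretti and Passeri estimate the rank of a multiplication map on curves of genus at most $5$. We use instead the adjoint form of Collino and Pirola \cite{CP}, attached to one differential from each factor. It embeds a space of deformations of codimension at most $a_1+a_2$ into the space of differentials of the curve. The key point is that its image avoids both factors, because two components of the Ceresa normal function are torsion. The idea of locating adjoint forms through the vanishing of an Abel--Jacobi map goes back to Pirola \cite{Pir92,Pir95}. Contractions of forms are also used in \cite{LMP} to bound families of curves on a fixed variety. When equality holds, we construct a Lagrangian subspace for the residue pairing on a canonical divisor, and this forces the Gauss maps of both projections to come from a single pencil.

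We do not settle the case of more than two factors. On a product of $n$ very general abelian surfaces, the iterated fiber product has genus $1+2^{n-2}(3n-1)$, and we do not know whether this is minimal for $n\ge3$.

\section{Fiber products of curves}

We first give the constructions behind the upper bounds.

\begin{ex}\label{hyp}
Let $C_1,C_2$ be non-isomorphic hyperelliptic curves of genera $a_1,a_2$, whose double covers of $\PP^1$ have exactly $k$ common branch points. The normalization of $C_1\times_{\PP^1}C_2$ is a connected $(\mathbb Z/2)^2$-cover of $\PP^1$ with $2a_1+2a_2+4-k$ branch points. Its genus is
\begin{equation}\label{genus}
2a_1+2a_2+1-k.
\end{equation}
Acting by $\mathrm{PGL}_2$ on one of the covers, we can always arrange $k\ge3$. For a general pair and $0\le k\le3$, the construction depends on $3-k$ parameters. So the inequality of Theorem~\ref{main} is sharp for $e=0,1,2,3$.
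\end{ex}

\begin{ex}\label{ten}
Let $Y$ be a general plane quartic. Projection from a general point $p\in Y$ is a triple cover of $\PP^1$ with ten simple branch points. A given branch divisor supports only finitely many triple covers, so the cross-ratio of some four branch points varies with $p$. Given a general curve $C_1$ of genus $2$, we can therefore make these four points coincide with four branch points of $C_1\to\PP^1$. The fiber product $C_1\times_{\PP^1}Y$ is irreducible, since the two degrees are coprime. Its normalization is a double cover of $Y$ branched at no more than $4+2\cdot3=10$ points, so it has genus at most $10$.
\end{ex}

\begin{proof}[Proof of Corollary~\ref{values}, assuming Theorem~\ref{main}]
The hyperelliptic locus has dimension $2a-1>a$, so the first case follows from Theorem~\ref{main} and Example~\ref{hyp}. The fiber product lies in $Y_1\times Y_2$, which gives the value of $\covgen(Y_1,Y_2)$. In the second case the minimal genus is invariant under isogeny, so we may take $\cS_1=\cA_2$ and $\cS_2=\cA_3$. Here $d_1+d_2=9$, and equality is excluded because $d_2\ne2a_2-1$. Example~\ref{ten} concludes the proof.
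\end{proof}

\begin{rem}
The hypothesis $d_i>a_i$ cannot be weakened to $d_i\ge a_i$. As observed in \cite[Section~2]{MP}, a very general $(1,2)$-polarized abelian surface carries a pencil of curves of genus $3$ with a varying elliptic quotient. Thus for $\cS_1=\cA_1$ and $\cS_2=\cA_2$ there are non-trivial curves of genus $3<d_1+d_2$.
\end{rem}

\section{Genus and number of moduli}

In this section we prove Theorem~\ref{main}(1). All moduli spaces carry a level structure, which we omit from the notation.

\begin{setup}\label{setup}
By the usual argument with relative Hilbert schemes, a family as in Theorem~\ref{main} spreads out to the following data:
\begin{itemize}
\item a smooth connected variety $B$, with a smooth map $B\to\cS_1\times\cS_2$ of relative dimension $e$;
\item a smooth family $\cC\to B$ of curves of genus $g$;
\item a morphism $f=(f_1,f_2)$ from $\cC$ to the family of products $A_1\times A_2$, which maps each fiber birationally onto a non-trivial curve.
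\end{itemize}
Countably many such data account, up to translation, for all non-trivial curves on a very general product. A fixed curve has only countably many non-constant maps to simple abelian varieties, up to translation. So we can assume that the Kodaira--Spencer map is injective. We shrink $B$ and pass to \'etale covers when needed.

Let $C$ be the fiber over a very general $b\in B$, and put $T=T_bB\subset H^1(T_C)$. The $A_i$ are simple, non-isogenous, and of Picard number one. Hence $H_i=f_i^*H^1(A_i,\CC)$ are mutually orthogonal flat subspaces of $H^1(C,\CC)$, and we have an orthogonal decomposition
\[
H^0(K_C)=V_1\oplus V_2\oplus P,\qquad V_i=f_i^*H^0(\Omega^1_{A_i}).
\]
We identify cohomology classes on $C$ with harmonic forms. For $\xi\in T$ and $\alpha\in V_i$, the cup product $\xi\alpha\in H^1(\cO_C)$ lies in $\overline{V_i}$. The resulting element of $\Sym^2V_i^*$ is the image of $\xi$ in the tangent space of $\cS_i$.
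\end{setup}

\subsection{Adjoint forms}
Locally over $B$, the family of abelian varieties is a trivial family of real tori. A flat section $\gamma$ of $H_1\oplus H_2$ defines a closed form with constant coefficients on the total space, and we write $\hat\gamma$ for its pullback to $\cC$.

Given $\xi\in T$, choose a smooth lift $\tilde\xi$ of type $(1,0)$ along $C$. Then $\mu=\bar\partial\tilde\xi$ represents $\xi$ in $H^1(T_C)$. For $\alpha\in V_1\oplus V_2$, the function $h_\alpha=\hat\alpha(\tilde\xi)$ satisfies
\begin{equation}\label{dbar}
\bar\partial h_\alpha=\mu\alpha-\xi\alpha .
\end{equation}
Indeed, write the holomorphic coordinates as $z=s+\tau s'$, with $s,s'$ real flat coordinates. Along $C$ we have $\hat\alpha=\alpha(dz-d\tau\,s')$. The first term contributes $\mu\alpha$. The second contributes minus an antiholomorphic form, which must be the harmonic representative of $\mu\alpha$.

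If $\xi\alpha=\xi\beta=0$, then
\[
\eta_\xi(\alpha,\beta)=h_\alpha\beta-h_\beta\alpha
\]
is holomorphic. This is the \emph{adjoint form}, and it is linear in $\xi$. We say that $\xi$ is \emph{supported} on an effective divisor $D$ if it maps to zero in $H^1(T_C(D))$. The adjoint theorem \cite[Theorem~1.1.8]{CP} states that, for linearly independent $\alpha,\beta$,
\begin{equation}\label{adj}
\eta_\xi(\alpha,\beta)\in\langle\alpha,\beta\rangle\iff\xi\text{ is supported on the base divisor of }\langle\alpha,\beta\rangle .
\end{equation}
We combine it with a standard fact, in the spirit of \cite{AC81}.

\begin{lem}\label{support}
Suppose that $\cC$ maps to an abelian scheme over $B$, and that on a general fiber $\phi\colon C\to Y$ is birational onto a curve generating $Y$. Then no non-zero $\xi\in T$ is supported on the base divisor $D$ of $\phi^*H^0(\Omega^1_Y)$.
\end{lem}

\begin{proof}
A class $\xi$ supported on $D$ kills $H^0(K_C-D)$, so $Y$ is constant to first order in the direction $\xi$. The deformation of $\phi$ then gives a section of $\phi^*T_Y/T_C(D)$, whose coboundary is the image of $\xi$ in $H^1(T_C(D))$. This image is zero, so after correcting by an infinitesimal translation the section vanishes. The curve $\phi(C)$ is then stationary to first order on a dense open set. Since the normal sheaf of a reduced curve has no torsion, the corresponding tangent vector to the relative Hilbert scheme is zero.

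On the other hand, the map sending $(b,y)$, with $y\in Y_b$, to the curve $\phi(C_b)+y\subset Y_b$ is generically finite. So it is an immersion at a general point, and by translation at $(b,0)$. Hence $\xi=0$.
\end{proof}

\subsection{Closed forms with values in the Hodge bundle}
The hypothesis $d_i>a_i$ enters through the following lemma. A similar use of the Ax--Schanuel theorem appears in \cite{ACZ}.

\begin{lem}\label{closed}
Let $\cS\subset\cA_a$ be Hodge generic of dimension $d>a$, and let $S\to\cS$ be a smooth morphism from a smooth connected variety. Let $\nu$ be a holomorphic one-form on $S$ with values in the Hodge bundle $F^1$, closed for the Gauss--Manin connection. Then $\nu=0$.
\end{lem}

\begin{proof}
Note that $a\ge2$. Suppose that $\nu$ has generic rank $k\geq1$, so that $k\le a$. Choose a point of $S$ where the rank is $k$ and the Mumford--Tate group is $\mathrm{GSp}_{2a}$. In a flat trivialization near this point, $\nu=ds$ for a holomorphic map $s$ of constant rank $k$ to $\CC^{2a}$. Along the fiber $\Phi$ of $s$ through our point, the image of $ds$ is a constant subspace $V'$ of dimension $k$. Therefore the period map sends $\Phi$ into the subvariety
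\[
\Omega=\{F : F\supset V'\}
\]
of the Lagrangian Grassmannian. Its codimension is $ka-\binom k2>k$. The image of $\Phi$ has dimension at least $d-k>0$. So the intersection of $\Omega$ with the preimage of $\cS$ in the Siegel space has a component $U$, through our point, with $\dim U>0$ and $\dim U>d-\operatorname{codim}\Omega$.

By the Ax--Schanuel theorem \cite[Theorem~1.1]{MPT}, applied to $\Omega\times\cS$, a component of dimension greater than $d-\operatorname{codim}\Omega$ maps into a proper weakly special subvariety of $\cA_a$. But $\mathrm{Sp}_{2a}$ is almost simple, so a weakly special subvariety through a Hodge generic point is either that point or all of $\cA_a$. This is a contradiction.
\end{proof}

\begin{rem}
For the families in Corollary~\ref{values} and Theorem~\ref{any} there is an elementary proof. Their tangent spaces contain the squares $v^2$ of the points $v$ of a non-degenerate irreducible curve in $\PP((F^1)^*)$. Closedness gives $\xi\,\nu(\xi')=\xi'\,\nu(\xi)$. If $\xi,\xi'$ map to $v^2,w^2$ for two distinct points of the curve, then $v(\nu(\xi'))=0$. Varying $v$ gives $\nu(\xi')=0$. Now for arbitrary $\xi$ we get $w(\nu(\xi))=0$ for all $w$, so $\nu=0$.
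\end{rem}

\subsection{The mixed part of the Ceresa cycle}
For $\xi\in T$, define a linear form on $\bigwedge^3(H_1\oplus H_2)$ by
\[
\Theta_\xi(\gamma_1\wedge\gamma_2\wedge\gamma_3)=\int_C\iota_{\tilde\xi}(\hat\gamma_1\wedge\hat\gamma_2\wedge\hat\gamma_3).
\]
If $\alpha,\beta\in V_1\oplus V_2$, then $\alpha\wedge\beta=0$ on $C$, so
\begin{equation}\label{theta}
\Theta_\xi(\alpha\wedge\beta\wedge\gamma)=\int_C(h_\alpha\beta-h_\beta\alpha)\wedge\gamma .
\end{equation}
Let $\Lambda_i\subset\bigwedge^2H_i$ be the kernel of the cup product on $C$. The proof of the next statement follows the transcendental part of a second cohomology group along a fiber of a period map, as in \cite{vGV}.

\begin{prop}\label{vanish}
For every $\xi\in T$, the form $\Theta_\xi$ vanishes on $\Lambda_1\otimes H_2$ and on $H_1\otimes\Lambda_2$.
\end{prop}

\begin{proof}
By symmetry we treat only the first space. The formula for $\Theta_\xi$ makes sense for all tangent vectors, and defines by integration along the fibers a closed one-form $\Theta$ on $B$ with values in a local system. The cycle $f_*C-(-f)_*C$ is homologically trivial, so it has an admissible normal function \cite{Sai96}. As a section of a bundle of real tori, this function is given by integrating the forms $\hat\gamma_1\wedge\hat\gamma_2\wedge\hat\gamma_3$ over a bounding chain. Its derivative in a flat trivialization is therefore $2\Theta$. Let $\mathcal N$ be its component dual to $\Lambda_1\otimes H_2$, taken up to a non-zero multiple. It suffices to show that $\mathcal N$ is torsion.

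Fix a very general $A_1\in\cS_1$, and let $B'$ be a component of the fiber of $B$ over it. The map $B'\to\cS_2$ is smooth, and $\Lambda_1$ is constant on $B'$. The cohomology class of $\mathcal N|_{B'}$ is thus a linear map
\[
c\colon\Lambda_1\longrightarrow H^1(B',H_2^*),
\]
defined over $\mathbb Q$. Up to a constant, $c(\sigma)$ is the class of the form $\Theta(\sigma\otimes\cdot)$.

Suppose that $\sigma\in H^{2,0}(A_1)$. Its pullback is a closed holomorphic two-form on $\cC|_{B'}$, and contracting it with tangent vectors to $B'$ gives holomorphic one-forms on the fibers. Under the duality $H_2^*\cong H_2$, the form $\Theta(\sigma\otimes\cdot)$ is the $H_2$-component of this contraction. So it is a closed holomorphic one-form with values in $V_2$, and it vanishes by Lemma~\ref{closed}. Hence $\ker c$ is a rational subspace containing $H^{2,0}(A_1)$. Its orthogonal complement in $\Lambda_1$ is spanned by Hodge classes. There are none, since $A_1$ has Picard number one. Therefore $c=0$.

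If the rational cohomology class of an admissible normal function vanishes, then a non-zero multiple of the function takes values in the intermediate Jacobian of the fixed part of the variation \cite[Section~1]{Sai13}. Here the fixed part is zero, because $A_2$ is generically simple and is not constant on $B'$. So $\mathcal N|_{B'}$ is torsion. Thus $\mathcal N$ is torsion at a very general point of $B$, and by Baire's theorem it is torsion on $B$.
\end{proof}

\subsection{The lower bound}
We can now prove the inequality.

\begin{proof}[Proof of Theorem~\ref{main}\textup{(1)}]
Choose general forms $\alpha\in V_1$ and $\omega\in V_2$. Let $T_{\alpha,\omega}$ be the kernel of
\begin{equation}\label{ev}
T\longrightarrow\overline{V_1}\oplus\overline{V_2},\qquad\xi\longmapsto(\xi\alpha,\xi\omega).
\end{equation}
The pencil $\langle\alpha,\omega\rangle$ has the same base divisor as $V_1\oplus V_2$. By \eqref{adj} and Lemma~\ref{support}, the map $\xi\mapsto\eta_\xi(\alpha,\omega)$ embeds $T_{\alpha,\omega}$ into $H^0(K_C)/\langle\alpha,\omega\rangle$.

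If $\gamma\in H_1$ satisfies $\int_C\alpha\wedge\gamma=0$, then $\alpha\wedge\gamma\in\Lambda_1$. So $\int_C\eta_\xi(\alpha,\omega)\wedge\gamma=0$, by \eqref{theta} and Proposition~\ref{vanish}. This means that the $V_1$-component of the adjoint form is a multiple of $\alpha$. In the same way its $V_2$-component is a multiple of $\omega$. We obtain an injection
\begin{equation}\label{inj}
T_{\alpha,\omega}\hookrightarrow\bigl(P\oplus\langle\alpha,\omega\rangle\bigr)/\langle\alpha,\omega\rangle\cong P .
\end{equation}
Hence $d_1+d_2+e=\dim T\le a_1+a_2+\dim P=g$.
\end{proof}

\section{Curves of minimal genus}

We now prove Theorem~\ref{main}(2). The fiber products in the statement exist by Example~\ref{hyp}, and their images have genus $d_1+d_2$ by part~(1). It remains to show that there are no other curves of this genus.

\begin{setup}\label{equal}
In Set-up~\ref{setup}, assume that $g=d_1+d_2$. Then $e=0$, so a point of $B$ over a very general pair is itself very general. We have $T=T_1\oplus T_2$, where $T_i$ has dimension $d_i$, embeds in $\Sym^2V_i^*$, and kills the other summand $V_j$. Equality in the proof above means that \eqref{ev} is surjective and \eqref{inj} is bijective. Moreover, by part (1),
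\begin{equation}\label{minimal}
\text{no curve of genus less than $g$ maps non-constantly to both $A_1$ and $A_2$.}
\end{equation}
\end{setup}

\subsection{A Lagrangian subspace}
Fix a very general $\omega\in V_2$, with divisor $Z$. The space $T_\omega=\{\xi\in T:\xi\omega=0\}$ has dimension $g-a_2$. The space $Q=H^0(K_C|_Z)$ has dimension $2g-2$, and carries the non-degenerate symmetric form
\[
q(\phi,\psi)=\sum_{z\in Z}\Res_z\frac{\phi\psi}{\omega}.
\]
The subspace $V_2|_Z$ has dimension $a_2-1$, and it is isotropic by the residue theorem. Let $\delta\colon Q\to H^1(\cO_C)$ be the coboundary of $0\to\cO_C\xrightarrow{\omega}K_C\to K_C|_Z\to0$.

Choose the lifts $\tilde\xi$ to be linear in $\xi$ and holomorphic near $Z$. By Proposition~\ref{vanish}, there is a constant $\lambda(\xi)$ such that
\[
\Theta_\xi(\omega\wedge\gamma\wedge\gamma')=\lambda(\xi)\int_C\gamma\wedge\gamma'\qquad\text{for all }\gamma,\gamma'\in H_1 .
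\]
For $\xi\in T_\omega$ and $\beta\in V_1\oplus V_2$, put
\[
u_\xi=h_\omega-\lambda(\xi),\qquad\eta_\xi(\beta)=u_\xi\beta-h_\beta\omega .
\]
By \eqref{dbar}, the function $u_\xi$ is holomorphic near $Z$, and
\begin{equation}\label{delta}
\bar\partial\eta_\xi(\beta)=\xi\beta\wedge\omega,\qquad\delta(u_\xi\beta|_Z)=\xi\beta .
\end{equation}
When $\xi\beta=0$, the form $\eta_\xi(\beta)$ is the adjoint form $\eta_\xi(\omega,\beta)$, up to a multiple of $\beta$. For any $\alpha\in V_1$, formula \eqref{theta} and Proposition~\ref{vanish} give
\begin{equation}\label{orth}
\int_C\eta_\xi(\alpha)\wedge\gamma=0\quad\text{if $\gamma\in H_1$, or if $\gamma\in H_2$ and }\int_C\omega\wedge\gamma=0 .
\end{equation}

\begin{lem}\label{lagr}
Let $L\subset Q$ be the span of the sections $u_\xi\alpha|_Z$, for $\xi\in T_\omega$ and $\alpha\in V_1$. Then $L\cap V_2|_Z=0$, and $L\oplus V_2|_Z$ is Lagrangian. For general $\alpha\in V_1$, the map $\xi\mapsto u_\xi\alpha|_Z$ is an isomorphism $T_\omega\to L$.
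\end{lem}

\begin{proof}
Let $\eta=\eta_\xi(\alpha)$ and $\eta'=\eta_{\xi'}(\alpha')$, with $\alpha,\alpha'\in V_1$. Near $Z$, the form $\eta\eta'/\omega$ differs from $u_\xi u_{\xi'}\alpha\alpha'/\omega$ by a smooth form. Away from $Z$, its differential is $\xi\alpha\wedge\eta'+\xi'\alpha'\wedge\eta$, whose integral vanishes by \eqref{orth}. By Stokes' theorem, $L$ is isotropic. For $\beta\in V_2$, the form $\eta\beta/\omega$ has differential $\xi\alpha\wedge\beta$, whose integral is also zero. So $L$ is orthogonal to $V_2|_Z$.

By \eqref{delta} we have $\delta(L)\subset\overline{V_1}$. An element $\sum_ju_{\xi_j}\alpha_j|_Z$ of $L\cap\ker\delta$ is the restriction of the holomorphic form $\sum_j\eta_{\xi_j}(\alpha_j)$. This form lies in $P\oplus\CC\omega$ by \eqref{orth}. Hence $L\cap\ker\delta\subset P|_Z$. It follows that $L\cap V_2|_Z=0$, and that
\[
\dim L\le a_1+\dim P=g-a_2 .
\]

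Finally, let $\alpha$ be general and suppose that $u_\xi\alpha|_Z=0$. Then $\xi\alpha=0$ and $\eta_\xi(\alpha)\in\CC\omega$, so $\xi=0$ by \eqref{inj}. Thus $T_\omega\to L$ is injective, hence bijective, and $L\oplus V_2|_Z$ has dimension $g-1$.
\end{proof}

\subsection{The Gauss maps}
Let $D_i$ be the base divisor of $|V_i|$, and let $\varphi_i\colon C\to\PP(V_i^*)$ be the associated morphism. Let $\Gamma$ be the normalization of the image of $(\varphi_1,\varphi_2)$, with the induced map $x\colon C\to\Gamma$.

\begin{lem}\label{gauss}
We have $\Gamma\cong\PP^1$, and for $i=1,2$:
\begin{enumerate}
\item $|V_i|=D_i+x^*|\cO_{\PP^1}(a_i-1)|$;
\item the part of $D_i$ supported on any fiber of $x$ has even degree;
\item if $D_i\ne0$, then $f_i$ is not birational onto its image.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Z=D_2+F_1+\dots+F_n$, where the $F_j$ are distinct reduced fibers of $x$, disjoint from $D_1+D_2$. Since $\omega$ is general, the points $\varphi_1(F_j)$ lie outside $\varphi_1(D_2)$. They are also distinct. Indeed, the pairs of distinct points of $\Gamma$ with the same image under $\varphi_1$ form a family of dimension at most one, and all but finitely many of them impose two conditions on $V_2$.

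Take $\alpha\in V_1$ general, so that $\alpha'/\alpha$ is regular along $Z$ for all $\alpha'\in V_1$. By Lemma~\ref{lagr}, $L$ is stable under multiplication by these functions. Hence $L$ is the direct sum of its parts supported on the fibers of $\varphi_1$. In particular
\[
L=L_0\oplus L_1\oplus\dots\oplus L_n,\qquad L_0\subset H^0(K_C|_{D_2}),\quad L_j\subset H^0(K_C|_{F_j}).
\]
If $u_\xi\alpha|_Z\in L_0$, then $u_\xi$ vanishes on all the $F_j$. So $u_\xi\beta|_Z=0$ for every $\beta\in V_2$. By \eqref{delta} and \eqref{adj}, we deduce that
\begin{equation}\label{L0}
u_\xi\alpha|_Z\in L_0\ \Longrightarrow\ \xi V_2=0\text{ and $\xi$ is supported on }D_2 .
\end{equation}

Suppose that $\deg x=1$. Each $L_j$ with $j\ge1$ is then isotropic in a non-degenerate line, so $L=L_0$, and $T_\omega$ kills $V_2$. This is impossible, because $T_2\cap T_\omega\ne0$ when $d_2>a_2$. So $\deg x\ge2$ and $g(\Gamma)<g$. If the trace $x_*$ is non-zero on $V_i$, then $A_i$ is an isogeny factor of $\Jac(\Gamma)$. By \eqref{minimal}, the trace vanishes on one of the $V_i$. Exchanging the factors if necessary, we assume that $x_*V_2=0$.

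For $j\geq1$ let $M_j$ be the line $V_2|_{F_j}$, and put $M=\bigoplus_jM_j$. It contains $V_2|_Z$, since $V_2$ vanishes on $D_2$. For $\beta\in V_2$, the ratio $\beta/\omega$ is a function on $\Gamma$, so
\[
\sum_{z\in F_j}\Res_z\frac{\beta^2}{\omega}=\Res_{x(F_j)}\Bigl(\frac\beta\omega\,x_*\beta\Bigr)=0 .
\]
Thus $M$ is isotropic. It is orthogonal to $L$, because each $L_j$ is orthogonal to $V_2|_Z$. By Lemma~\ref{lagr}, we must have
\begin{equation}\label{LM}
L+M=L\oplus V_2|_Z .
\end{equation}
The pairs $(\omega,F_j)$ form an irreducible variety, over a dense open subset of which $L_j$ varies holomorphically. So either all the lines $M_j$ lie in $L$, or none does. The first case contradicts $L\cap V_2|_Z=0$. Hence $L\cap M=0$, and \eqref{LM} gives $n=a_2-1$.

The moving part of $|V_2|$ therefore comes from a linear system on $\Gamma$ whose dimension and degree both equal $a_2-1\geq 1$. So $\Gamma\cong\PP^1$, and (1) holds for $i=2$. Now $x_*V_1=0$ as well, so all the arguments above also apply with the factors exchanged. This proves (1), and shows that $\varphi_1$ has the same fibers as $x$.

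The Lagrangian \eqref{LM} is the direct sum of $L_0$ and the spaces $L_j\oplus M_j$. So $L_0$ is Lagrangian in $H^0(K_C|_{D_2})$. It splits along the fibers of $x$, and each piece is again Lagrangian. This gives (2). If $D_2\ne0$, then $L_0\ne0$, and (3) follows from \eqref{L0} and Lemma~\ref{support}.
\end{proof}

\subsection{The two double covers}
We can now complete the classification.

\begin{proof}[Proof of Theorem~\ref{main}\textup{(2)}]
If $D_1=D_2=0$, then Lemma~\ref{gauss}(1) gives $a_1=a_2$ and $V_1=V_2$, which is absurd. So we may assume that $D_2\ne0$. Let $C_2$ be the normalization of $f_2(C)$. By Lemma~\ref{gauss}(3), the map $\pi\colon C\to C_2$ has degree $m\ge2$. After shrinking $B$, it is defined over $B$ and has constant ramification type.

\smallskip
\emph{Step 1: $C_2$ is hyperelliptic of genus $a_2$.}
By \eqref{minimal} we have $\pi_*V_1=0$. Let $0\neq\xi\in T_{\alpha,\omega}$, and let $\Delta\subset B$ be a disc tangent to $\xi$, with coordinate $t$. Along $C$, the forms $\hat\alpha$ and $\hat\omega$ are holomorphic sections of $\Omega^1_{\cC_\Delta}|_C$, and the second is a pullback by $\pi$. The trace of $\hat\alpha$ restricts to $\pi_*\alpha=0$, so it is a constant multiple of $dt$. The projection formula gives $\pi_*\eta_\xi(\alpha,\omega)\in\CC\omega$.

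Since \eqref{inj} is bijective and $\pi_*$ is surjective, it follows that $\pi^*H^0(K_{C_2})=V_2$. So $C_2$ has genus $a_2$, its Jacobian is isogenous to $A_2$, and $D_2$ is the ramification divisor of $\pi$. By Lemma~\ref{gauss}(1), the curve $C_2$ is hyperelliptic, and $x$ is the composition of $\pi$ with the double cover $C_2\to\PP^1$. In particular $d_2\le2a_2-1$.

\smallskip
\emph{Step 2: $m=2$ and $d_2=2a_2-1$.}
By Torelli's theorem, only countably many curves have Jacobian isogenous to $A_2$. So $C_2$ is locally constant on the fibers of $B\to\cS_2$, and a vector $\xi\in T_1$ only moves the branch points of $\pi$. Near a ramification point $r$ of index $k$, the family of covers has the form $y=w^k+s_r(t)$. Up to a constant factor, the quadratic form induced by $\xi$ on $V_1$ is
\[
(\alpha,\alpha')\longmapsto\sum_r\xi(s_r)\,\Res_r\frac{\alpha\alpha'}{dy}.
\]
Here $\alpha\alpha'/dy$ has a pole of order at most $k-1$. Ratios of elements of $V_1$ are functions of $x$, hence locally of $y$, so the regular ones are constant modulo $w^k$. The term indexed by $r$ is therefore a multiple of $\varphi_1(r)^2\in\Sym^2V_1^*$.

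As $T_1$ embeds in $\Sym^2V_1^*$, the divisor $D_2$ must meet at least $d_1$ fibers of $x$. By Lemma~\ref{gauss}(2), we get $\deg D_2\ge2d_1$. The Hurwitz formula now gives
\[
2(d_1+d_2)-2=m(2a_2-2)+\deg D_2\ge m(2a_2-2)+2d_1 .
\]
Together with $d_2\le2a_2-1$, this forces $m=2$ and $d_2=2a_2-1$.

\smallskip
\emph{Step 3: $D_1\ne0$.}
We use a parity argument, as in \cite[Section~3]{NP}. The involution $\iota$ of $\pi$ acts on $\cC$ over $B$. Its invariant differentials are $V_2$, and it acts by $-1$ on $V_1$. Take $0\ne\xi\in T_2$, with an invariant lift $\tilde\xi$, and general $\alpha,\alpha'\in V_1$. By \eqref{dbar}, the functions $h_\alpha$ and $h_{\alpha'}$ are anti-invariant up to constants. So $\eta_\xi(\alpha,\alpha')\in V_2\oplus\langle\alpha,\alpha'\rangle$. Its $V_2$-component is zero by \eqref{theta} and Proposition~\ref{vanish}, since $\alpha\wedge\alpha'\in\Lambda_1$. By \eqref{adj}, the non-zero class $\xi$ is supported on $D_1$. Hence $D_1\ne0$.

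\smallskip
We can now apply Steps 1 and 2 to $f_1$. Thus $d_1=2a_1-1$, and $x$ has degree $4$ and factors through hyperelliptic curves $C_1$ and $C_2$ with $\Jac(C_i)$ isogenous to $A_i$. Since $f$ is birational onto its image, $C$ is the normalization of $C_1\times_{\PP^1}C_2$. Its genus is $2a_1+2a_2-2$, so by \eqref{genus} there are exactly three common branch points.
\end{proof}

\section{Curves on an arbitrary abelian surface and a very general one}

\begin{proof}[Proof of Theorem~\ref{any}]
Isogeny classes are dense in $\cA_2$, so $X$ and $A$ are isogenous to Jacobians of smooth curves of genus $2$. Example~\ref{hyp} gives the upper bound.

Suppose that a very general $A$ admits a curve of genus $g\le5$ generating $X\times A$. We argue as in Set-up~\ref{setup}, with $A_1=X$ fixed and with $B$ \'etale over $\cS_2=\cA_2$. Thus $\dim V_1=2$, and $T\cong\Sym^2V_2^*$ kills $V_1$. Let $\alpha,\alpha'$ be a basis of $V_1$.

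Assume first that $f_1$ is birational onto its image. By \eqref{adj} and Lemma~\ref{support}, the map $\xi\mapsto\eta_\xi(\alpha,\alpha')$ embeds $T$ into $H^0(K_C)/V_1$. It is the contraction of a closed holomorphic two-form on $\cC$, so its $V_2$-component vanishes by Lemma~\ref{closed}. Hence $\dim P\ge3$ and $g\ge7$, a contradiction.

So $C$ is a cover of degree $m\ge2$ of the normalization $C_1$ of $f_1(C)$, which has genus $g_1\ge2$. The same embedding, applied to the family of curves $C_1$, shows that they depend on at most $g_1-2$ moduli. For fixed $C_1$, the number of moduli of the cover is at most the degree of its ramification divisor. Therefore
\[
3\le(g_1-2)+(2g-2)-m(2g_1-2).
\]
The only solution is $g=5$ and $g_1=m=2$. So $C$ is a double cover of a fixed curve of genus $2$, ramified at four points $r_1,\dots,r_4$. The space $T$ is a hyperplane in the span of the Schiffer variations at these points. Moreover $P$ is spanned by an anti-invariant form $\epsilon$, pulled back from an elliptic curve $E$.

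Since $T\cong\Sym^2V_2^*$, three of the points, say $r_1,r_2,r_3$, define pairwise independent linear forms on $V_2$. The hyperplane $T$ annihilates $\epsilon\cdot V_2$, so the restriction of $\epsilon\cdot V_2$ to the four points has dimension at most one. Hence $\epsilon$ vanishes at two of $r_1,r_2,r_3$, say at $r_1$ and $r_2$. The forms in $V_1$ vanish there too. Now $T$ contains a non-zero combination of the Schiffer variations at $r_1$ and $r_2$, and this class is supported on the base divisor of $V_1\oplus P$. But $C\to X\times E$ is birational onto its image, because $m=2$ and $\epsilon$ is not invariant. This contradicts Lemma~\ref{support}.
\end{proof}

\end{document}
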